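\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aff}{\mathbf{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Kdef}{K^{\mathrm{def}}}
\newcommand{\Kuh}{K^{\mathrm{uh}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}

\begin{document}

\title{On G\"ottsche's formula in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over an arbitrary field of positive characteristic we construct a power
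structure on the Grothendieck ring of varieties whose zeta function counts
effective zero-cycles. We prove the resulting product formula for the Hilbert
schemes of points on a smooth variety of any dimension, and in particular
G\"ottsche's formula for surfaces. The identities hold in the Grothendieck ring
itself: nothing is inverted, and universally homeomorphic varieties are not
identified. The main step is to identify this ring with the Grothendieck ring of
definable sets in separably closed fields of infinite degree of imperfection.
\end{abstract}

\section{Acknowledgements}

Power structures, and their description by labelled configurations, are due to
Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GLM1,GLM2}. Euler products over
closed points appear in G\"ottsche's point count over finite fields \cite{G1}.
Grothendieck rings of definable sets are studied in \cite{KS}, and their relation
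to varieties in \cite{NS2}.

\section{Preliminaries}

This paper deals with classes of Hilbert schemes in the Grothendieck ring of
varieties. A variety is a quasi-projective scheme over a field $k$. We write
$K=K_0(\mathrm{Var}_k)$ and $\LL=[\Aff^1]$. Let $\Kuh$ be the quotient of $K$ in
which $[X]=[Y]$ whenever some morphism $X\to Y$ is bijective on geometric points.
Let $H_{d,i}$ be the variety of ideals of colength $i$ in
$k[T_1,\dots,T_d]/(T)^i$, and set
\[
H_d(t)=1+\sum_{i\geq 1}[H_{d,i}]\,t^i .
\]

For a smooth surface $X$ in characteristic zero, G\"ottsche \cite{G2} proved that
\begin{equation}\label{eq:G}
\sum_{n\geq 0}[\Hilb^nX]\,t^n=\prod_{m\geq 1}\zeta_X(\LL^{m-1}t^m),
\end{equation}
where $\zeta_X(t)=\sum_n[\Sym^nX]t^n$ is Kapranov's zeta function \cite{Ka}. For a
smooth complex variety of dimension $d$, the formula
\begin{equation}\label{eq:GLM}
\sum_{n\geq 0}[\Hilb^nX]\,t^n=H_d(t)^{[X]}
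\end{equation}
was obtained in \cite{GLM2}, refining work of Cheah \cite{Ch}. The exponent refers
to a power structure on $K$, a notion recalled in Section~\ref{sec:power}.

These proofs decompose a finite subscheme according to its geometric points. In
characteristic $p$ those points may be inseparable over the field of definition
of the subscheme, and the arguments yield at best identities in $\Kuh$. Whether
$K=\Kuh$ is a question of Nicaise and Sebag \cite{NS1}. Annala, Satriano and
Sundbo \cite{ASS} recently showed, assuming a weak form of resolution of
singularities, that the two rings differ: Hodge numbers are defined on $K$ but
not on $\Kuh$. To our knowledge, the problem of establishing (\ref{eq:G}) and
(\ref{eq:GLM}) in $K$ has remained open in positive characteristic.

From now on $k$ is any field of characteristic $p>0$. Our first aim is to attach a
class in $K$ to sets which are not varieties, such as the set of effective
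zero-cycles of degree $n$ on $X$. This is done in Theorem~\ref{thm:def}.
\emph{Our main aim is to construct a power structure on $K$ for which
$(1-t)^{-[X]}$ is the generating series $\zeta_X(t)$ of effective zero-cycles, and
to prove (\ref{eq:G}) and (\ref{eq:GLM}) for it.} This is the content of
Theorems~\ref{thm:power} and~\ref{thm:hilb} and of Corollary~\ref{cor:G}.

Our series $\zeta_X$ equals Kapranov's for smooth curves, and it has the same
image in $\Kuh$ for every $X$. Example~\ref{ex:error} computes the error made in
(\ref{eq:G}) by keeping symmetric powers, for the product of a curve and a line.
No form of resolution of singularities is used. We do not settle the question of
Nicaise and Sebag.

\subsection{Recollections on separably closed fields}

A finite sequence in a field $F$ of characteristic $p$ is called \emph{free} if it
is linearly independent over $F^p$. By Mac Lane's criterion, an extension $F'/F$
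is separable if and only if free sequences in $F$ remain free in $F'$.

A \emph{model} is a separably closed field $\Omega\supset k$ with
$[\Omega:\Omega^p]$ infinite. We do not require $\Omega/k$ to be separable. A
finite extension of a model is a model. Every field $F\supset k$ has a separable
extension which is a model, namely a separable closure of $F(z_1,z_2,\dots)$.

A \emph{definable set} $D$ is given by a first-order formula in the language of
rings with parameters in $k$. It has a set of points $D(\Omega)\subset\Omega^m$ in
each model, and assertions about $D$ are meant to hold in all models. A map is
definable if its graph is. Definable sets up to definable bijection form a
semiring under disjoint union and product. Let $\Kdef$ be the associated ring.
Thus $[D]=[D']$ if and only if $D\sqcup E\cong D'\sqcup E$ for some definable $E$.

Cutting a variety into affine pieces turns it into a definable set, well defined
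up to definable bijection. This gives a ring homomorphism
\[
\iota\colon K\to\Kdef .
\]

For $1\leq j\leq n$ define a function $\lambda_{n,j}(a;b_1,\dots,b_n)$ as follows.
If $(b_1,\dots,b_n)$ is free and $a=\sum_l u_l^pb_l$, its value is $u_j$. If the
sequence is not free or there is no such expression, its value is $0$. A
\emph{term} is an expression built from variables and elements of $k$ by the ring
operations and the $\lambda_{n,j}$. Separable field embeddings commute with these
functions. We use the following quantifier elimination theorem; see \cite{De}, and
\cite{MZ} for this form of the $\lambda$-functions.

\begin{theorem}[Ershov, Delon]\label{thm:QE}
Every formula is equivalent, in all models simultaneously, to a Boolean
combination of equations $\tau=0$, where the $\tau$ are terms.
\end{theorem}

The next statement is a standard consequence.

\begin{lemma}\label{lem:function}
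Let $f\colon D\to\Aff^1$ be definable. Then $D$ has a finite definable partition
such that on each part $f$ is a quotient of two terms, with nowhere vanishing
denominator.
\end{lemma}

\begin{proof}
Let $a\in D(\Omega)$, and let $F$ be the fraction field of the ring of values of
terms at $a$. By the compactness theorem it suffices to show that $b=f(a)$ lies in
$F$.

Consider a sequence in $F$ which is not free in $\Omega$. After clearing
denominators, its entries are values of terms. In its shortest non-free initial
segment, the last entry is a combination of the earlier ones whose coefficients
are $p$-th powers of values of terms. So the sequence is not free in $F$. Hence
$\Omega/F$ is separable and $\Omega\otimes_F\Omega$ is reduced.

If $b\notin F$, then $b\otimes 1$ and $1\otimes b$ remain distinct in the
localization $E$ of this ring at some minimal prime. The field $E$ is separable
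over both copies of $\Omega$. Embed it separably in a model $\Omega_1$. By
Theorem~\ref{thm:QE} the two embeddings $\Omega\to\Omega_1$ preserve all formulas.
They agree on $k$ and on $a$, hence on $f(a)$. This is a contradiction.
\end{proof}

\subsection{Vanishing of certain classes}

For an affine variety $Y$ let $K(Y)$ be the Grothendieck ring of varieties over
$Y$, with the fibre product as multiplication. A morphism $f$ induces a pull-back
$f^*$ and a push-forward $f_!$. They satisfy base change and the projection
formula.

Let $g=(g_1,\dots,g_n)$ be a sequence of regular functions on $Y$. Put
\[
Y_j(g)=\Bigl\{(y,u)\in Y\times\Aff^{j-1}\ :\ g_j(y)=\sum_{l<j}u_l^p\,g_l(y)\Bigr\},
\qquad
e(g)=\prod_{j=1}^n\bigl(1-[Y_j(g)]\bigr)\in K(Y).
\]
The sequence $g$ fails to be free at a point of $Y(F)$ precisely when that point
lifts to $Y_j(g)(F)$ for some $j$.

\begin{definition}
A cell $c=(Y,\bg)$ consists of an affine variety $Y$ and a finite list $\bg$ of
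finite sequences of regular functions on $Y$. Let $|c|\subset Y$ be the definable
set on which all these sequences are free. Set $e(\bg)=\prod_{g\in\bg}e(g)$, and
let $\chi(c)\in K$ be the push-forward of $e(\bg)$. The cell is called empty if
$|c|$ is empty in all models.
\end{definition}

\begin{lemma}\label{lem:vanish}
Let $c=(Y,\bg)$ be a cell and $W$ a variety over $Y$. Suppose that no point of $W$
with values in a model maps into $|c|$. Then $[W]\,e(\bg)=0$ in $K(Y)$.
\end{lemma}

\begin{proof}
Let $w$ be a generic point of $W$. Embedding its residue field separably in a
model, we see that some $g\in\bg$ is not free in that residue field. Hence a
neighbourhood of $w$ in $W_{\mathrm{red}}$ maps over $Y$ to some $Y_j(g)$. By
Noetherian induction it remains to prove the following.

\begin{claim}
If $W$ admits a $Y$-morphism to $Y_j(g)$, then $[W]\,e(g_1,\dots,g_j)=0$.
\end{claim}

We use induction on $j$. Let $W'$ be the complement of the graph of the given
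morphism in $W\times_YY_j(g)$. Then
\[
[W]\bigl(1-[Y_j(g)]\bigr)=-[W'] .
\]
For $j=1$ the variety $W'$ is empty. In general, subtracting the two expressions
for $g_j$ on $W'$ gives a relation $\sum_{l<j}v_l^pg_l=0$ in which the functions
$v_l$ have no common zero. Stratify $W'$ by the largest index $i$ with
$v_i\neq0$. On the $i$-th stratum one has $g_i=\sum_{l<i}(-v_l/v_i)^pg_l$, so this
stratum maps to $Y_i(g)$. By induction its class is annihilated by
$e(g_1,\dots,g_i)$, which divides $e(g_1,\dots,g_{j-1})$. The Claim follows.
\end{proof}

\begin{corollary}\label{cor:same}
Let $c=(Y,\bg)$ and $c'=(Y,\bg')$ be cells. If $c$ is empty, then $e(\bg)=0$. If
$|c|\subset|c'|$, then $e(\bg)e(\bg')=e(\bg)$. If $|c|=|c'|$, then
$e(\bg)=e(\bg')$.
\end{corollary}

\begin{proof}
For the first assertion take $W=Y$ in Lemma~\ref{lem:vanish}. For the second take
$W=Y_j(g')$ for each $g'\in\bg'$ and each $j$. The third follows by symmetry.
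\end{proof}

\subsection{Subdivisions}

Consider the following operations on a cell $c=(Y,\bg)$. Pull-backs of $\bg$ are
again denoted by $\bg$.
\begin{itemize}
\item[(i)] Given a regular function $h$, replace $c$ by $(\{h=0\},\bg)$ and
$(\{h\neq0\},\bg)$.
\item[(ii)] Given a sequence $h=(h_1,\dots,h_n)$ of regular functions such that
$(h_1,\dots,h_{n-1})$ is free everywhere on $|c|$, replace $c$ by
$(Y,\bg\cup\{h\})$ and $(Y_n(h),\bg)$.
\item[(iii)] Delete $c$ if it is empty.
\end{itemize}
A \emph{subdivision} of $c$ is a family of cells $d_j=(V_j,\bh_j)$ obtained by
finitely many such operations. It comes with morphisms $\pi_j\colon V_j\to Y$.

\begin{lemma}\label{lem:additive}
The $\pi_j$ induce a definable bijection $\bigsqcup_j|d_j|\to|c|$, and
\begin{equation}\label{eq:additive}
\sum_j\pi_{j!}\,e(\bh_j)=e(\bg)\quad\text{in }K(Y).
\end{equation}
In particular $\sum_j\chi(d_j)=\chi(c)$.
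\end{lemma}

\begin{proof}
It suffices to treat a single operation. Case (i) is clear, and (iii) follows from
Corollary~\ref{cor:same}. In case (ii), a point of $|c|$ at which $h$ is not free
has exactly one lift to $Y_n(h)$. Moreover $[Y_j(h)]e(\bg)=0$ for $j<n$ by
Lemma~\ref{lem:vanish}. Thus $e(\bg)e(h)=e(\bg)-[Y_n(h)]e(\bg)$.
\end{proof}

\begin{lemma}\label{lem:regular}
Let a cell $c$ be given, together with finitely many definable subsets of $|c|$
and definable functions on $|c|$. There is a subdivision such that each of its
cells lies inside or outside each subset, and such that on each cell each function
is given by a regular function.
\end{lemma}

\begin{proof}
We first make a given term regular. By induction on the term it suffices to
consider $\lambda_{n,j}(h_0;h_1,\dots,h_n)$ with regular $h_l$. Apply (ii)
successively to
\[
(h_1),\quad(h_1,h_2),\quad\dots,\quad(h_1,\dots,h_n),\quad(h_1,\dots,h_n,h_0),
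\]
continuing each time with the cell on which the new sequence is free. On the cell
where $h_0=\sum u_l^ph_l$, produced in the last step, the term equals $u_j$. On
all the other cells it is zero.

Definable subsets are now handled by Theorem~\ref{thm:QE} and operation (i).
Definable functions are handled by Lemma~\ref{lem:function}, the denominators
being inverted by (i) and (iii).
\end{proof}

We shall also use the following observation. If an equation between regular
functions holds on $|c|$, then by (i) and (iii) we may assume that it holds on the
variety $Y$.

\subsection{The class of a definable set}

\begin{theorem}\label{thm:def}
The homomorphism $\iota\colon K\to\Kdef$ is an isomorphism.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:regular}, applied to an affine space with the empty list, every
definable set $D$ is in definable bijection with a finite disjoint union
$\bigsqcup_a|c_a|$ of cells. We claim that $\sum_a\chi(c_a)$ depends only on $D$.

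Let $\varphi\colon\bigsqcup_a|c_a|\to\bigsqcup_b|c'_b|$ be a definable bijection,
where $c_a=(Y_a,\bg_a)$ and $c'_b=(Y'_b,\bg'_b)$. Subdivision does not change
either sum. So we may assume that $\varphi$ maps $|c_a|$ into a single
$|c'_{b(a)}|$ by a morphism $f_a\colon Y_a\to Y'_{b(a)}$. Treating each $b$
separately, we may assume that there is only one target cell $c'=(Y',\bg')$.

Subdivide $c'$ into cells $d_j=(V_j,\bh_j)$ such that $\varphi^{-1}\pi_j$ maps
$|d_j|$ into a single $|c_{a(j)}|$ by a morphism $s_j\colon V_j\to Y_{a(j)}$. By
the observation above we may assume that $f_{a(j)}s_j=\pi_j$. Form the cells
\[
c_{aj}=(Y_a\times_{Y'}V_j,\ \bg_a\cup\bh_j).
\]
Pull back the identity (\ref{eq:additive}) for $c'$ along $f_a$ and multiply by
$e(\bg_a)$. Corollary~\ref{cor:same} gives $e(\bg_a)f_a^*e(\bg')=e(\bg_a)$, whence
\[
\chi(c_a)=\sum_j\chi(c_{aj}).
\]

If $a\neq a(j)$, then $c_{aj}$ is empty because $\varphi$ is injective. If
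$a=a(j)$, the closed immersion $(s_j,\mathrm{id})\colon V_j\to Y_a\times_{Y'}V_j$
maps $|d_j|$ onto $|c_{aj}|$. Its open complement contributes zero to
$\chi(c_{aj})$ by Lemma~\ref{lem:vanish}, and its image contributes $\chi(d_j)$ by
Corollary~\ref{cor:same}. Therefore
\[
\sum_a\chi(c_a)=\sum_j\chi(d_j)=\chi(c'),
\]
as claimed. We obtain an additive map $\chi\colon\Kdef\to K$ with
$\chi\iota=\mathrm{id}$.

It remains to show that the class of $|c|$ lies in the image of $\iota$ for every
cell $c=(Y,\bg)$. We use induction on the total length of the sequences in $\bg$.
If it is zero, then $|c|=Y$. Otherwise let $\bg^-$ be obtained by deleting the last
entry $g_n$ of a nonempty sequence $g\in\bg$. Then
\[
|(Y,\bg^-)|\cong|c|\sqcup|(Y_n(g),\bg^-)|,
\]
and the induction hypothesis applies to the two cells with list $\bg^-$.
\end{proof}

From now on we identify $\Kdef$ with $K$. With algebraically closed fields in
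place of our models one obtains the ring $\Kuh$ instead \cite{NS2}.

\section{Zero-cycles, power structures, Hilbert schemes}

In this section we apply Theorem~\ref{thm:def} to sets built from the closed
points $x$ of $X_\Omega$. The residue field $\Omega(x)$ is again a model, so
definable sets and maps can be evaluated in it. We write
$\deg x=[\Omega(x):\Omega]$, which is a power of $p$. The coding which makes our
constructions definable is described in Appendix~\ref{app}.

\subsection{A power structure on $K$}\label{sec:power}

Let $G$ be the multiplicative group $1+tK[[t]]$. A \emph{power structure}
\cite{GLM1,GLM2} is a map $G\times K\to G$, $(f,a)\mapsto f^a$, such that
\begin{gather*}
f^1=f,\qquad(fg)^a=f^ag^a,\qquad f^{a+b}=f^af^b,\qquad f^{ab}=(f^a)^b,\\
(1+t)^a\equiv1+at\pmod{t^2},\qquad f(t^m)^a=(f^a)(t^m).
\end{gather*}

A \emph{graded set} is a sequence $A=(A_i)_{i\geq0}$ of definable sets in which
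$A_0$ is a point. Its series is $A(t)=\sum[A_i]t^i\in G$. Products are defined by
$(A\times C)_i=\bigsqcup_jA_j\times C_{i-j}$.

\begin{definition}
Let $X$ be a variety and $A$ a graded set. A point of $\Conf_n(X;A)$ over $\Omega$
assigns to every closed point $x$ of $X_\Omega$ an integer $i(x)\geq0$ and a label
in $A_{i(x)}(\Omega(x))$, subject to
\[
\sum_xi(x)\deg x=n .
\]
Let $P_X(A)\in G$ be the series of the graded set $\Conf(X;A)$.
\end{definition}

\begin{lemma}\label{lem:conf}
For varieties $X$ and $Y$ and a closed subvariety $Z\subset X$ there are definable
bijections of graded sets
\begin{align*}
\Conf(X;A\times C)&\cong\Conf(X;A)\times\Conf(X;C),\\
\Conf(X;A)&\cong\Conf(Z;A)\times\Conf(X\smallsetminus Z;A),\\
\Conf(X\times Y;A)&\cong\Conf\bigl(Y;\Conf(X;A)\bigr).
\end{align*}
\end{lemma}

\begin{proof}
The first bijection separates the two components of each label. The second
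separates the closed points. For the third, the closed points of
$(X\times Y)_\Omega$ over a closed point $y$ of $Y_\Omega$ are the closed points
of $X_{\Omega(y)}$. The residue fields are the same, and degrees multiply in
towers.
\end{proof}

\begin{lemma}\label{lem:cancel}
The series $P_X(A)$ depends only on $X$ and $A(t)$. The resulting map extends
uniquely to an endomorphism $P_X$ of the group $G$.
\end{lemma}

\begin{proof}
Suppose that $A(t)=A'(t)$. We construct a graded set $C$ with
$A\times C\cong A'\times C$. Assume $C_0,\dots,C_{i-1}$ have been chosen. The sets
\[
\bigsqcup_{j\geq1}A_j\times C_{i-j}\qquad\text{and}\qquad
\bigsqcup_{j\geq1}A'_j\times C_{i-j}
\]
have the same class. So they become isomorphic after adding some definable set,
and we take this set as $C_i$.

A definable bijection of labels is a bijection in every model $\Omega(x)$. Hence
$P_X(A\times C)=P_X(A'\times C)$. By Lemma~\ref{lem:conf} we may cancel the
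invertible series $P_X(C)$, which proves the first assertion.

Given $f\in G$, choose sets $C_i$ successively so that every coefficient of
$f\cdot C(t)$ is the class of a definable set. This shows that the series of
graded sets generate $G$. They form a submonoid on which $P_X$ is multiplicative,
and the second assertion follows.
\end{proof}

\begin{theorem}\label{thm:power}
There is a unique power structure on $K$ such that $A(t)^{[X]}=P_X(A)$ for all
varieties $X$ and graded sets $A$. It satisfies
\begin{equation}\label{eq:L}
f(\LL t)^a=(f^a)(\LL t).
\end{equation}
The coefficient of $t^n$ in
\[
\zeta_X(t):=(1-t)^{-[X]}
\]
is the class of the definable set $\mathcal{Z}_n(X)$ of effective zero-cycles of
degree $n$ on $X_\Omega$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:conf} and~\ref{lem:cancel}, the assignment $X\mapsto P_X$
respects the scissor relations and satisfies $P_{X\times Y}=P_Y\circ P_X$. It
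takes $\mathrm{Spec}(k)$ to the identity. It therefore defines a ring homomorphism
$K\to\mathrm{End}(G)$, which gives the first four axioms and uniqueness.

It suffices to check the remaining identities when $a=[X]$ and $f$ is the series
of a graded set. The fifth axiom holds because the closed points of degree one
form the set $X(\Omega)$. The sixth follows by multiplying all gradings by $m$.

For (\ref{eq:L}), replace $A_i$ by $A_i\times\Aff^i$. This adds to a configuration
of degree $n$ an element of $\prod_x\Omega(x)^{i(x)}$. By Appendix~\ref{app} this
$n$-dimensional vector space has a basis which depends definably on the
configuration. So the $n$-th coefficient is multiplied by $\LL^n$.

The last assertion is the case in which every $A_i$ is a point.
\end{proof}

In particular, we obtain an analogue of a lemma of Totaro on symmetric powers,
recorded in \cite{G2}.

\begin{corollary}
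For every variety $X$ one has $\zeta_{X\times\Aff^1}(t)=\zeta_X(\LL t)$.
\end{corollary}

\begin{proof}
Effective zero-cycles on $\Aff^1_\Omega$ correspond to monic polynomials, so
$\zeta_{\Aff^1}(t)=(1-\LL t)^{-1}$. Raise this series to the power $[X]$ and apply
(\ref{eq:L}).
\end{proof}

\subsection{Preliminary computations}

Let $X$ be smooth of pure dimension $d$ and let $x$ be a closed point of
$X_\Omega$. Write $\kappa=\Omega(x)$. The completed local ring at $x$ is
isomorphic to $\kappa[[T_1,\dots,T_d]]$. However, the isomorphism is in general
not $\Omega$-linear, and it involves the choice of an infinite $p$-basis. So it
does not directly give a definable bijection between sets of ideals. We shall let
the coefficient field depend on the ideal, and use only a finite part of the
$p$-basis for each ideal.

\begin{lemma}\label{lem:basis}
Let $q=p^e$ with $e\geq1$. Given a finite $p$-independent sequence $B$ in a model
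$\kappa$ and a finite sequence $c$, one can extend $B$ to a $p$-independent
sequence $B'$ such that all entries of $c$ lie in $\kappa^q(B')$. For fixed $e$
and fixed lengths of $B$ and $c$, the length of $B'$ is bounded and $B'$ can be
chosen definably in $(B,c)$.
\end{lemma}

\begin{proof}
Run through the entries of $c$, appending an entry to the current sequence
whenever the result is still $p$-independent. This produces $B_1$ with
$c\subset\kappa^p(B_1)$ and settles the case $e=1$.

For $e>1$, write each entry of $c$ uniquely as $\sum_\mu u_\mu^pB_1^\mu$, where the
exponents in $\mu$ lie between $0$ and $p-1$. By induction, extend $B_1$ to $B'$
so that all the $u_\mu$ lie in $\kappa^{q/p}(B')$.
\end{proof}

\begin{proposition}\label{prop:local}
For every $i\geq1$ there is a bijection
\[
\Phi_x\colon H_{d,i}(\kappa)\longrightarrow
\{\text{ideals of colength $i$ in }\mathcal{O}_{X_\Omega,x}\}.
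\]
It is definable uniformly in $x$, for $\deg x$ bounded.
\end{proposition}

\begin{proof}
We may assume $i\geq2$. An ideal of colength $i$ contains the $i$-th power of the
maximal ideal. We therefore work in $R=\mathcal{O}_{X_\Omega,x}/\mm_x^i$, with
maximal ideal $\mm$. Fix a power $q\geq i$ of $p$. By Appendix~\ref{app} we can
choose, definably in $x$, a regular system of parameters $z_1,\dots,z_d$ and a
set-theoretic section $s\colon\kappa\to R$.

A \emph{coefficient field} is a section $\sigma\colon\kappa\to R$ which is a ring
homomorphism. We use Cohen's theorem in the following form: for any $p$-basis of
$\kappa$ and any lifts of its elements to $R$, there is a coefficient field taking
these elements to the given lifts \cite{Co}, \cite[Ch.~IX, \S3]{Bo}. Since the
local ring is regular, each coefficient field gives an isomorphism
\[
\theta_\sigma\colon\kappa[T]/(T)^i\to R,\qquad T_l\mapsto z_l .
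\]

We first introduce coordinates on ideals. Fix an ordering of the monomials of each
degree. Let $I\subset R$ be an ideal. For every $j<i$ select, greedily in this
ordering, monomials $z^\beta$ of degree $j$ which form a $\kappa$-basis of
$(I+\mm^j)/(I+\mm^{j+1})$. Let $\Delta$ be the set of selected exponents. It does
not depend on a coefficient field. For every coefficient field $\sigma$ and every
$\alpha$ with $|\alpha|<i$ there is a unique expansion
\begin{equation}\label{eq:expand}
z^\alpha\equiv\sum_{\beta\in\Delta,\ |\beta|\geq|\alpha|}
\sigma(c_{\alpha\beta})\,z^\beta\pmod I,\qquad c_{\alpha\beta}\in\kappa .
\end{equation}
The differences of the two sides generate $I$.

The same construction in $\kappa[T]/(T)^i$, with its field of constants, attaches
to each $J\in H_{d,i}(\kappa)$ a set $\Delta(J)$ and coordinates
$c_{\alpha\beta}(J)$. These data are definable in $J$ and determine $J$. For
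$J=\theta_\sigma^{-1}(I)$ they are the data in (\ref{eq:expand}).

Call $|\beta|-|\alpha|$ the \emph{weight} of $c_{\alpha\beta}$. It lies between $0$
and $i-1$. Write $J\equiv_wJ'$ if $\Delta(J)=\Delta(J')$ and the coordinates of
weight at most $w$ agree. For $w=-1$ this only means $\Delta(J)=\Delta(J')$.

\begin{claim}\label{claim:triangular}
Let $J=\theta_\sigma^{-1}(I)$ and $w\geq0$. If a coefficient field $\sigma'$ agrees
with $\sigma$ on the coordinates of $J$ of weight less than $w$, then
$\theta_{\sigma'}^{-1}(I)\equiv_wJ$.
\end{claim}

To see this, read (\ref{eq:expand}) modulo $I+\mm^{|\alpha|+w+1}$. Terms of weight
greater than $w$ disappear. In terms of weight less than $w$ we may replace
$\sigma$ by $\sigma'$ by assumption. We may also do so in terms of weight $w$,
because $\sigma-\sigma'$ takes values in $\mm$. The monomials $z^\beta$ with
$\beta\in\Delta$ and $|\beta|\leq|\alpha|+w$ form a $\sigma'(\kappa)$-basis of
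$R/(I+\mm^{|\alpha|+w+1})$. This proves the Claim.

Now let $J\in H_{d,i}(\kappa)$. Starting from the empty sequence $B_{-1}(J)$,
obtain $B_w(J)$ by applying Lemma~\ref{lem:basis} to $B_{w-1}(J)$ and the
coordinates of $J$ of weight $w$. Put $B=B_{i-1}(J)$. Extend $B$ to a $p$-basis,
and choose a coefficient field $\sigma_J$ which agrees with $s$ on $B$. Set
\[
\Phi_x(J)=\theta_{\sigma_J}(J).
\]
Since $\mm^q=0$, one has $\sigma_J(u)^q=s(u)^q$ for all $u\in\kappa$. Hence on
$\kappa^q(B)$ the map $\sigma_J$ is given by
\begin{equation}\label{eq:sigma}
\sigma_J\Bigl(\sum_\mu u_\mu^qB^\mu\Bigr)=\sum_\mu s(u_\mu)^q\,s(B)^\mu ,
\end{equation}
with exponents between $0$ and $q-1$. All coordinates of $J$ lie in this subfield.
Thus (\ref{eq:expand}) and (\ref{eq:sigma}) describe generators of $\Phi_x(J)$
without reference to the rest of the $p$-basis. So $\Phi_x$ is definable,
uniformly in $x$.

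Formula (\ref{eq:sigma}), applied to $B_{w-1}(J)$, has a second consequence.
\begin{itemize}
\item[$(*)$] If $J\equiv_{w-1}J'$, then $\sigma_J$ and $\sigma_{J'}$ agree on the
common coordinates of weight less than $w$.
\end{itemize}

Suppose that $\Phi_x(J)=\Phi_x(J')$. Then $J\equiv_{-1}J'$. By $(*)$ and
Claim~\ref{claim:triangular}, $J\equiv_{w-1}J'$ implies $J\equiv_wJ'$. Hence
$J=J'$, and $\Phi_x$ is injective.

Finally, let $I\subset R$ have colength $i$. Take any coefficient field $\sigma$
and define
\[
J_0=\theta_\sigma^{-1}(I),\qquad J_{w+1}=\theta_{\sigma_{J_w}}^{-1}(I).
\]
The Claim gives $J_1\equiv_0J_0$. If $J_w\equiv_{w-1}J_{w-1}$, then by $(*)$ the
coefficient fields $\sigma_{J_w}$ and $\sigma_{J_{w-1}}$ agree on the coordinates
of $J_w$ of weight less than $w$. The Claim then gives $J_{w+1}\equiv_wJ_w$. For
$w=i-1$ we obtain $J_i=J_{i-1}$, that is, $I=\Phi_x(J_{i-1})$. So $\Phi_x$ is
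surjective.
\end{proof}

\subsection{The product formula}

\begin{theorem}\label{thm:hilb}
Let $k$ be a field of characteristic $p>0$, and let $X$ be a smooth
quasi-projective $k$-scheme of pure dimension $d$. With the power structure of
Theorem~\ref{thm:power} one has
\[
\sum_{n\geq0}[\Hilb^nX]\,t^n=H_d(t)^{[X]}
\]
in $K_0(\mathrm{Var}_k)[[t]]$. In particular, the classes $[\Hilb^nX]$ depend only
on $d$ and $[X]$.
\end{theorem}

\begin{proof}
A point of $\Hilb^n(X)(\Omega)$ is a family of ideals
$I_x\subset\mathcal{O}_{X_\Omega,x}$, indexed by the closed points, whose
colengths satisfy $\sum_xi(x)\deg x=n$. Applying Proposition~\ref{prop:local} at
each point of the support gives a definable bijection
\[
\Conf_n\bigl(X;(H_{d,i})_{i\geq0}\bigr)\cong\Hilb^nX ,
\]
where $H_{d,0}$ is a point. By Theorem~\ref{thm:def} the two sides have the same
class in $K_0(\mathrm{Var}_k)$.
\end{proof}

\begin{corollary}\label{cor:G}
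For a smooth curve $C$ one has $\zeta_C(t)=\sum_n[\Sym^nC]t^n$. For a smooth
surface $X$ one has
\[
\sum_{n\geq0}[\Hilb^nX]\,t^n=\prod_{m\geq1}\zeta_X(\LL^{m-1}t^m)
\quad\text{in }K_0(\mathrm{Var}_k)[[t]].
\]
\end{corollary}

\begin{proof}
For curves, $H_1(t)=(1-t)^{-1}$ and $\Hilb^nC=\Sym^nC$.

The variety $H_{2,i}$ is a disjoint union of affine spaces indexed by the
partitions of $i$, a partition with $l$ parts contributing $\Aff^{i-l}$. This is
due to Ellingsrud and Str{\o}mme \cite{ES}; see \cite{CV} for explicit
parametrizations over any field. Therefore
\[
H_2(t)=\prod_{m\geq1}(1-\LL^{m-1}t^m)^{-1}.
\]
The first $n$ coefficients of $P_X(A)$ involve only $A_1,\dots,A_n$. So we may
raise this product to the power $[X]$ factor by factor. By (\ref{eq:L}) and the
last axiom of a power structure, the $m$-th factor becomes
$\zeta_X(\LL^{m-1}t^m)$.
\end{proof}

\subsection{Comparison with symmetric powers}

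Let $\mathcal{R}_n(X)\subset\mathcal{Z}_n(X)$ consist of the cycles all of whose
points have degree one.

\begin{proposition}
For every variety $X$, the classes $[\mathcal{Z}_n(X)]$ and $[\Sym^nX]$ have the
same image in $\Kuh$.
\end{proposition}

\begin{proof}
Code a cycle by the reduced subschemes $Z_1,\dots,Z_n$ on which it has
multiplicity $1,\dots,n$. Then $\mathcal{R}_n(X)$ is the variety of tuples of
disjoint \'etale subschemes with $\sum i\deg Z_i=n$. It maps to $\Sym^nX$
bijectively on geometric points.

By Lemma~\ref{lem:regular}, the complement of $\mathcal{R}_n(X)$ is a disjoint
union of cells $c=(Y,\bg)$ on which the $Z_i$ are given by morphisms to Hilbert
schemes. We show that $\chi(c)$ vanishes in $\Kuh$. Stratify $Y$ so that the first
entry of each nonempty sequence in $\bg$ is zero or invertible on each stratum.

If some first entry is zero, the stratum contributes zero. If some $g\in\bg$ has
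length at least two and $g_1$ is invertible, then $Y_2(g)\to Y$ is a universal
homeomorphism over the stratum. The factor $1-[Y_2(g)]$ then makes the
contribution vanish in $\Kuh$. Any other nonempty stratum would have a point over
an algebraic closure $\bar k$, and this point would belong to $|c|(\Omega)$ for
every model $\Omega\supset\bar k$. The corresponding cycle would be defined over
$\bar k$, so it would lie in $\mathcal{R}_n(X)$. This is a contradiction.
\end{proof}

\begin{example}\label{ex:error}
Let $V$ be an affine variety and $n\leq p$. We determine which points
$\sum m_jx_j$ of $\Sym^n(V)(\bar\Omega)$ are $\Omega$-rational.

For a rational point and any function $f$ on $V_\Omega$, the polynomial
$\prod_j(T-f(x_j))^{m_j}$ has coefficients in $\Omega$. A root of multiplicity
less than $p$ lies in $\Omega$, and the functions separating the $x_j$ span the
coordinate ring. Hence, if all $m_j<p$, the point is rational precisely when all
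$x_j$ are.

The remaining points have the form $px$. The symmetric tensors of degree $p$ are
spanned by orbit sums of tensor products of basis functions. All of these vanish
at $px$ except the tensors $f^{\otimes p}$, which take the values $f(x)^p$. So
$px$ is rational precisely when $x\in V(\Omega^{1/p})=V^{(p)}(\Omega)$, where
$V^{(p)}$ is the Frobenius twist. Theorem~\ref{thm:def} now gives
\[
[\Sym^nV]=[\mathcal{R}_n(V)]=[\mathcal{Z}_n(V)]\quad(n<p),\qquad
[\Sym^pV]=[\mathcal{R}_p(V)]+[V^{(p)}]-[V].
\]

Let $C$ be a smooth affine curve and put $\delta=[C^{(p)}]-[C]$. By
Corollary~\ref{cor:G}, the closed points of degree $p$ on $C$ have class $\delta$.
Those on $\Aff^1$ have class $0$. A point of degree $p$ on $X=C\times\Aff^1$ lies
either over a rational point of $C$, or over a point $y$ of degree $p$, with
arbitrary second coordinate in $\Omega(y)$. These points therefore have class
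$[C]\cdot0+\LL^p\delta$, and
\[
[\mathcal{Z}_p(X)]-[\Sym^pX]=(\LL^p-\LL)\,\delta .
\]

By Corollary~\ref{cor:G}, this is also the difference between $[\Hilb^pX]$ and the
value predicted by (\ref{eq:G}) with Kapranov's zeta function. We do not prove
that it can be nonzero. Since it vanishes in $\Kuh$, doing so would answer the
question of Nicaise and Sebag unconditionally.
\end{example}

\appendix

\section{Definability of finite subschemes}\label{app}

We collect here the coding conventions used above. All of them are uniform in the
model $\Omega$.

\subsection{Ideals and residue fields}

An ideal of $\Omega[y_1,\dots,y_m]$ of codimension at most $n$ is generated in
degrees at most $n$, and its quotient is spanned by monomials of degree less than
$n$. For polynomials of bounded degree, ideal membership is a first-order
condition on the coefficients, by the uniform degree bounds for that problem
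\cite{DS}. Consequently a formula may quantify over ideals of bounded codimension,
form their sums and bounded powers, and compute in their quotient rings.

In particular, being maximal, being radical and having a given length are
first-order conditions. Any formula about a residue field $\Omega(x)$ of bounded
degree translates into a formula about $\Omega$ and generators of the ideal of $x$.

For a variety $X$, fix a finite ordered cover by affine open sets $U_l$, each
embedded in an affine space. A finite subscheme $Z\subset X_\Omega$ is determined
by the ideals of the $Z\cap U_l$. The condition that a polynomial of bounded
degree vanish on $Z\cap U_l$ is constructible in the polynomial and in
$Z\in\Hilb^nX$. So the preceding remarks apply to points of Hilbert schemes. A
closed point is always treated in the first chart containing it.

\subsection{Configurations}

Let $A_i\subset\Aff^{m_i}$. A point of $\Conf_n(X;A)$ is coded by the graphs of its
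labels. These are reduced finite subschemes
$Z_i\subset(X\times\Aff^{m_i})_\Omega$, for $1\leq i\leq n$, with the following
properties: the map $\bigsqcup_iZ_i\to X_\Omega$ is a closed immersion, one has
$\sum i\deg Z_i=n$, and at each $z\in Z_i$ the tautological point of $\Aff^{m_i}$
lies in $A_i(\Omega(z))$.

These conditions define a subset of a finite union of products of Hilbert schemes.
A map prescribed by a first-order rule at each closed point has a definable graph.
This applies to the bijections of Lemmas~\ref{lem:conf} and~\ref{lem:cancel} and
of Theorem~\ref{thm:hilb}.

\subsection{Definable choices}

Every quotient of $\Omega[y]$ of bounded dimension has a distinguished basis,
obtained by selecting monomials greedily in a fixed ordering refining the degree.
This basis is definable in the ideal.

Apply this to the reduced union of the points with $i(x)=i$ belonging to a given
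chart. Running through the charts and the values of $i$ gives the basis of
$\prod_x\Omega(x)^{i(x)}$ used in Theorem~\ref{thm:power}. No ordering of the
points is needed.

Applied to $\Omega(x)$, the construction gives the section $s$ of
Proposition~\ref{prop:local}: send each basis monomial to the same monomial in
$R$, and extend $\Omega$-linearly. Finally, the elements of degree at most
$\deg x$ in the ideal of $x$ generate that ideal. Take the reduced echelon basis
of this vector space, and select from it greedily a basis of $\mm_x/\mm_x^2$ over
$\Omega(x)$. For smooth $X$ this gives the parameters $z_1,\dots,z_d$.

\end{document}
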